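\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Cn}{\mathbf{C}}
\newcommand{\Zn}{\mathbf{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Zer}{\operatorname{Zer}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Teis}[2]{\genfrac{\{}{\}}{1.2pt}{}{#1}{#2}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newenvironment{proof}[1][Proof]
  {\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}

\title{A short proof that the jacobian Newton polygon\\
recognizes plane branches
\footnotetext{2020 \textit{Mathematics Subject Classification:}
Primary 32S55; Secondary 14H20.\\
Key words and phrases: plane branch, jacobian Newton polygon,
polar invariant, jet of a Puiseux root.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

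\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper we give a short proof of a theorem of Garc\'{\i}a
Barroso and Gwo\'zdziewicz: a plane curve germ which has the jacobian Newton
polygon of a branch is a branch. The proof counts the jets of the Puiseux
roots, one degree at a time, and quotes only the Newton--Puiseux theorem.
The same count yields the arithmetical characterizations of the jacobian
Newton polygons of branches.
\end{abstract}

\section{Introduction}

\noindent Teissier \cite{Teissier} attached to an isolated hypersurface
singularity a finite collection of rational numbers with multiplicities, the
\emph{polar invariants}. They are recorded by the \emph{jacobian Newton
polygon}. Merle \cite{Merle} computed this polygon for a plane branch and
found that it distinguishes any two branches which are not equisingular. For
later work on polar invariants of plane curves see the survey \cite{GLP}.

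\medskip
\noindent Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite[Theorem~1]{GG1} proved
that the polygon also distinguishes branches from reducible curves. They use
Merle's formula, the Kuo--Lu tree, a normal form for the equation, and a
reduction based on Hensel's lemma whose effect on the polygon has to be
computed. In \cite{GG2} they deduced the version in which the polar curve is
taken in an arbitrary direction. Recently Lenarcik \cite{Lenarcik} used the
Eggers--P\l oski tree to study when the polygon determines a germ among all
singularities, for a class of germs wider than the branches (we know this
paper only from its abstract).

\medskip
\noindent The work closest to ours is \cite[Theorem~7.1]{GG3}, a second proof
by Garc\'{\i}a Barroso and Gwo\'zdziewicz, which covers quasi-ordinary
polynomials. It is an induction on the levels of the Kuo--Lu tree. Even for
curves it needs four preparatory theorems: a formula for the polygon in terms
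of the tree, a count of the conjugates of a vertex, a description of the tree
of a branch by its characteristic exponents, and the converse of that
description. The idea of comparing the size of an orbit under roots of unity
with a number read from the polygon is taken from there.

\medskip
\noindent In this paper we compare the two curves directly, without computing
the tree or the polygon of either. As long as the jets of the roots are all
conjugate, the polygon determines the number of jets of the next degree
(Lemma~\ref{L2}). For a branch this number is at most the size of the orbit
created by one nonzero coefficient, so the other curve has no room for a
second orbit. This is the whole proof, and it is complete at the end of
Section~\ref{S:count}. It uses no trees, characteristic exponents, semigroups
or changes of coordinates. Merle's formula, which enters both proofs just
described, becomes a consequence. We derive it in Section~\ref{S:char},
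together with the two characterizations given in \cite{GG1}.

\section{Puiseux roots and their jets}

\noindent Throughout, $f\in\Cn\{x,y\}$ has no multiple factors and
$d:=\ord f(0,y)$ satisfies $1\leq d<\infty$. The same conventions apply to a
second series $g$.

\medskip
\noindent We use the Newton--Puiseux theorem in the following form (see
\cite[Chapter~1]{Casas}). For some positive integer $N$, and then for all its
multiples,
\begin{equation}\label{fact}
 f(t^N,y)=\mathit{unit}\prod_{i=1}^{d}\bigl(y-\alpha_i(t)\bigr),\qquad
 f'_y(t^N,y)=\mathit{unit}\prod_{j=1}^{d-1}\bigl(y-\gamma_j(t)\bigr),
\end{equation}
where $\alpha_i,\gamma_j\in t\,\Cn\{t\}$ and the $\alpha_i$ are distinct. The
group of $N$-th roots of unity acts on $\Cn\{t\}$ by
$\phi(t)\mapsto\phi(\epsilon t)$. It preserves the set
$\Zer f=\{\alpha_1,\dots,\alpha_d\}$ of \emph{roots} of $f$, and its orbits in
$\Zer f$ correspond bijectively to the irreducible factors of $f$. The word
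\emph{orbit} always refers to this action.

\medskip
\noindent The \emph{$k$-jet} of $\phi=\sum c_it^i$ is the polynomial
$[\phi]_k=\sum_{i\leq k}c_it^i$. Put
$$ Z_k(f)=\{\,[\alpha]_k:\alpha\in\Zer f\,\}. $$
Then $Z_0(f)=\{0\}$, and $\Zer f\to Z_k(f)$ is a bijection for large $k$.
Taking jets commutes with the action. Hence $f$ is irreducible if and only if
every $Z_k(f)$ is an orbit.

\medskip
\noindent The stabilizer of $\phi$ is $\{\epsilon:\epsilon^e=1\}$, where $e$ is
the greatest common divisor of $N$ and of all $i$ with $c_i\neq0$. So the orbit
of $\phi$ has $N/e$ elements. In particular, if the orbit of $[\phi]_{k-1}$ has
$N/e$ elements, then
\begin{equation}\label{orbit}
 \#\bigl(\text{orbit of }[\phi]_k\bigr)=
 \begin{cases}
   N/e          & \text{if } c_k=0,\\
   N/\gcd(e,k)  & \text{if } c_k\neq0.
 \end{cases}
\end{equation}

\section{Main result}

\noindent The \emph{polar invariants} of $f$ with respect to $x$, listed with
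their multiplicities, are the $d-1$ positive rational numbers
$$ p_j=\tfrac1N\ord f\bigl(t^N,\gamma_j(t)\bigr),\qquad j=1,\dots,d-1. $$
Write $\Teis{a}{b}$ for the Newton polygon with vertices $(a,0)$ and $(0,b)$.
Its \emph{inclination} is $a/b$ and its \emph{height} is $b$. The
\emph{jacobian Newton polygon} is the Minkowski sum
$$ \cN_J(x,f)=\sum_{j=1}^{d-1}\Teis{p_j}{1}. $$
The inclinations of its edges are the polar invariants and their heights are
the multiplicities. Thus it determines $d$ and the function
$$ \nu_f(q)=\#\{\,j:p_j\leq q\,\}. $$

\begin{Theorem}[Garc\'{\i}a Barroso--Gwo\'zdziewicz]\label{Th1}
If $f$ is irreducible and $\cN_J(x,g)=\cN_J(x,f)$, then $g$ is irreducible.
\end{Theorem}

\noindent When $x=0$ is transverse to $f=0$, the polygon $\cN_J(x,f)$ is the
one denoted $\cN_J(f)$ in \cite{GG1}. So \cite[Theorem~1]{GG1} is the
transverse case of Theorem~\ref{Th1}; the general case is due to \cite{GG2}.
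Nothing is lost by our convention that $g$ is reduced, since a multiple factor
would produce an infinite polar invariant.

\section{Counting jets}\label{S:count}

\noindent The first lemma is a form of the lemma of Kuo and Lu
\cite[Lemma~3.3]{KuoLu}. We include the standard argument.

\begin{Lemma}\label{L1}
If $\lambda$ is the $k$-jet of exactly $m\geq1$ roots of $f$, then
$[\gamma_j]_k=\lambda$ for exactly $m-1$ indices $j$.
\end{Lemma}

\begin{proof}
Substitute $y=\lambda(t)+t^{k+1}z$ in (\ref{fact}) and expand in powers of $t$,
with coefficients in $\Cn[z]$. The first nonzero coefficient of a unit is a
constant. That of a factor $y-\phi$ has degree $1$ if $[\phi]_k=\lambda$, and
degree $0$ otherwise. So the first nonzero coefficient $P(z)$ of $f$ has degree
$m$. Differentiating with respect to $z$ we see that the first nonzero
coefficient of $f'_y$ is $P'(z)$, which has degree $m-1$.
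\end{proof}

\begin{Lemma}\label{L2}
Let $k\geq1$ and suppose that $Z_i(f)$ is an orbit for all $i<k$. Then
$$ \#Z_k(f)=1+\nu_f(s/N),\qquad\text{where}\quad
   s=\sum_{i=0}^{k-1}\frac{d}{\#Z_i(f)}. $$
\end{Lemma}

\begin{proof}
Fix $\gamma=\gamma_j$ and let $m_i$ be the number of roots $\alpha$ of $f$ with
$[\alpha]_i=[\gamma]_i$, so that $m_0\geq m_1\geq\cdots$. Since
$\ord(\gamma-\alpha)$ is the number of $i\geq0$ with $[\alpha]_i=[\gamma]_i$,
we get from (\ref{fact})
$$ \ord f\bigl(t^N,\gamma(t)\bigr)=m_0+m_1+m_2+\cdots. $$
For $i<k$ the group permutes the fibres of $\Zer f\to Z_i(f)$ transitively, so
$m_i$ is either $d/\#Z_i(f)$ or $0$. Hence the sum exceeds $s$ if $m_k>0$, and
is at most $s$ if $m_k=0$. In other words, $p_j>s/N$ if and only if
$[\gamma_j]_k\in Z_k(f)$. By Lemma~\ref{L1}, summed over $\lambda\in Z_k(f)$,
this happens for $d-\#Z_k(f)$ of the $d-1$ indices $j$. The other
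$\#Z_k(f)-1$ indices are those counted by $\nu_f(s/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
The series $f$ and $g$ have the same $d$, and $\nu_f=\nu_g$. Choose one $N$ for
both. Every $Z_k(f)$ is an orbit. We show by induction on $k$ that
$$ Z_k(g)\text{ is an orbit and }\#Z_k(g)=\#Z_k(f). $$
This is clear for $k=0$. Assume it for all indices smaller than $k$.
Lemma~\ref{L2} then applies to $f$ and to $g$ with the same $s$, and gives
$\#Z_k(g)=\#Z_k(f)$. Let $N/e$ be the common size of the orbits $Z_{k-1}(f)$
and $Z_{k-1}(g)$. Since $Z_k(f)$ is an orbit, (\ref{orbit}) gives
$$ \#Z_k(g)=\#Z_k(f)\leq N/\gcd(e,k). $$
If $t^k$ occurs in some root of $g$, then by (\ref{orbit}) the orbit of the
$k$-jet of this root has $N/\gcd(e,k)$ elements, so it is all of $Z_k(g)$. If
$t^k$ occurs in no root of $g$, then $Z_k(g)=Z_{k-1}(g)$, which is an orbit.
This completes the induction, and so $g$ is irreducible.
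\end{proof}

\begin{Example}\label{Ex1}
Let $f=(y^2-x^3)(y^2-x^4)$ and $N=2$. The roots are $\pm t^3$ and $\pm t^4$.
From $f'_y=2y(2y^2-x^3-x^4)$ we find the polar invariants $6,6,7$. For $k=3$ we
have $s=12$, and Lemma~\ref{L2} predicts $1+\nu_f(6)=3$ jets. They are $t^3$,
$-t^3$ and $0$, one more than an orbit can hold.
\end{Example}

\section{Characterization of jacobian Newton polygons of branches by
counting jets}\label{S:char}

\noindent To use Theorem~\ref{Th1} as a test one needs the list of the polygons
of branches. Lemma~\ref{L2} provides it. Let
$\cN=\sum_{i=1}^r\Teis{L_i}{M_i}$, where $r\geq1$, the $L_i$ and $M_i$ are
positive rational numbers, and the inclinations $q_i=L_i/M_i$ increase
strictly. We call $\cN$ \emph{integral} if all $L_i$ and $M_i$ are integers.
Put $H_0=1$, $H_i=1+M_1+\dots+M_i$ and
$$ \beta_0=H_r,\qquad \beta_1=q_1,\qquad
   \beta_{i+1}=\beta_i+H_i(q_{i+1}-q_i)\quad(1\leq i<r). $$
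The numbers $H_i$ and $\beta_i$ determine $\cN$. The next theorem is Merle's
formula read backwards. For a version in terms of generators of the semigroup
see \cite[Theorem~2.3]{GG2}.

\begin{Theorem}\label{Th2}
An integral polygon $\cN$ equals $\cN_J(x,f)$ for some irreducible $f$ if and
only if
\begin{equation}\label{cond}
 \beta_k\in\Zn\quad\text{and}\quad
 \gcd(\beta_0,\dots,\beta_k)=\beta_0/H_k\qquad\text{for }k=1,\dots,r.
\end{equation}
In that case $(\beta_0,\dots,\beta_r)$ is the Puiseux characteristic of $f$
with respect to $x$, and $f=0$ can be taken transverse to $x=0$ if and only if
$q_1>H_r$.
\end{Theorem}

\begin{proof}
Let $f$ be irreducible with $d>1$. The orbit of a root has $d$ elements, so $d$
divides $N$ and the root is a series $\sum a_bx^{b/d}$ in $x^{1/d}=t^{N/d}$.
Recall the definition of its characteristic $(b_0,\dots,b_n)$: we have $b_0=d$,
and $b_i$ is the least $b$ with $a_b\neq0$ which is not divisible by
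$\gcd(b_0,\dots,b_{i-1})$. Put $h_i=d/\gcd(b_0,\dots,b_i)$, so that $h_0=1$ and
$h_n=d$.

Let $h$ be the right-continuous step function on $[0,\infty)$ which starts at
$1$ and jumps to $h_i$ at $b_i/d$, for $i=1,\dots,n$. Let $\Phi$ be the
continuous piecewise linear function with $\Phi(0)=0$ and slope $d/h$. By
(\ref{orbit}) we have $\#Z_k(f)=h(k/N)$, so Lemma~\ref{L2} reads
$$ h(\rho)=1+\nu_f\bigl(\Phi(\rho)\bigr)\qquad\text{for }\rho=k/N. $$
As $N$ may be replaced by any multiple, this holds for all rational $\rho>0$.
Therefore the polar invariants of $f$ are the numbers $\Phi(b_i/d)$, with
multiplicities $h_i-h_{i-1}$, for $i=1,\dots,n$. This is Merle's formula. For
$\cN=\cN_J(x,f)$ it gives $r=n$, $H_i=h_i$, $q_1=b_1$ and
$q_{i+1}-q_i=(b_{i+1}-b_i)/h_i$. Hence $\beta_i=b_i$ and (\ref{cond}) holds. In
the transverse case $a_b=0$ for $b<d$, so $q_1>d=H_r$.

Conversely, assume (\ref{cond}). We have $0<\beta_1<\dots<\beta_r$, and the
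greatest common divisors in (\ref{cond}) decrease strictly to $1$. So the
branch with root $x^{\beta_1/\beta_0}+\dots+x^{\beta_r/\beta_0}$ has
characteristic $(\beta_0,\dots,\beta_r)$. By the first part its polygon has the
same $H_i$ and $\beta_i$ as $\cN$, hence equals $\cN$. This branch is
transverse to $x=0$ if $\beta_1>\beta_0$.
\end{proof}

\noindent The characterizations of \cite[Corollaries~2 and~3]{GG1} are
rewritings of (\ref{cond}). They use the \emph{reduction} and the
\emph{abrasion} of a polygon with $r\geq2$ edges:
$$ \cR(\cN)=\sum_{i=2}^{r}\Teis{L_i-L_1M_i/H_1}{M_i/H_1},\qquad
   \cA(\cN)=\sum_{i=1}^{r-1}\Teis{L_iH_{r-1}/H_r}{M_i}. $$
Consider the following two properties of a polygon, each expressed in terms of
its own numbers $r$, $L_i$, $q_i$, $H_i$:
\begin{itemize}
\item[(R)] it is integral, $q_1\in\Zn$, and $H_1\gcd(q_1,H_r)=H_r$;
\item[(A)] it is integral, $q_1\in\Zn$, $H_{r-1}q_r\in\Zn$, and
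           $\gcd(H_r,L_1,\dots,L_r)=1$.
\end{itemize}

\begin{Corollary}
For an integral polygon $\cN$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\cN=\cN_J(x,f)$ for a branch $f=0$ transverse to $x=0$;
\item[(b)] $q_1>H_r$, and $\cR^i(\cN)$ has property {\rm(R)} for $0\leq i<r$;
\item[(c)] $q_1>H_r$, and $\cA^i(\cN)$ has property {\rm(A)} for $0\leq i<r$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem~\ref{Th2} we may assume $q_1>H_r$ and compare (b) and (c) with
(\ref{cond}). Put $e_k=\beta_0/H_k$.

Reduction replaces $H_i$ by $H_{i+1}/H_1$ and $q_i$ by $H_1q_{i+1}-L_1$, hence
$\beta_i$ by $\beta_{i+1}$ for $i\geq1$. So (R) for $\cR^{k-1}(\cN)$ says that
this polygon is integral, that $\beta_k\in\Zn$, and that
$\gcd(\beta_k,e_{k-1})=e_k$. Thus (b) implies (\ref{cond}). Conversely,
(\ref{cond}) implies that $H_{i}$ divides $H_{i+1}$. Then the heights $M_j/H_i$
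($j>i$) of the edges of $\cR^i(\cN)$ are integers, so these polygons are
integral by induction on $i$, and (b) holds.

Next, $\cA^{r-k}(\cN)=\sum_{i\leq k}\Teis{L_i/e_k}{M_i}$. Put
$C_k=H_{k-1}q_k$. Then (c) amounts to
\begin{equation}\label{condA}
 C_k\in e_k\Zn\quad\text{and}\quad\gcd(\beta_0,L_1,\dots,L_k)=e_k
 \qquad\text{for }k=1,\dots,r,
\end{equation}
because (\ref{condA}) already gives $q_1=C_1\in e_1\Zn\subset e_k\Zn$. From the
definitions,
$$ \beta_k=C_k-L_1-\dots-L_{k-1},\qquad L_k=e_{k-1}\,(C_k/e_k)-C_k. $$
Suppose that (\ref{cond}) and (\ref{condA}) both hold for the indices smaller
than $k$. Then $\beta_k-C_k\in e_{k-1}\Zn$. Either condition for the index $k$
now gives $e_k\in\Zn$ and $C_k\in e_k\Zn$. Hence $\beta_k\in\Zn$ and
$L_k\equiv-\beta_k\pmod{e_{k-1}}$, so the other condition holds for $k$ as
well. By induction (\ref{cond}) and (\ref{condA}) are equivalent.
\end{proof}

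\begin{Example}[Kuo \cite{Kuo}]
The series $(y^2-x^3)^2-x^7$ has polygon $\Teis{6}{1}+\Teis{14}{2}$. Here
$(\beta_0,\beta_1,\beta_2)=(4,6,8)$ and $H_2=4$. Condition (\ref{cond}) fails
for $k=2$, so the series is reducible.
\end{Example}

\begin{Remark}
The exact values of the greatest common divisors in (\ref{cond}) matter.
Corollary~4 of the May 2008 version of \cite{GG1} asks only that
$H_r,C_1,\dots,C_r$ satisfy Bresinsky's conditions for the generators of the
semigroup of a branch. This is not enough: the reducible series of
Example~\ref{Ex1} gives the sequence $4,6,21$, which satisfies them. The later
criterion in \cite{GG2} does prescribe these values.
\end{Remark}

\noindent\textbf{Conclusion.} By Theorems~\ref{Th1} and~\ref{Th2}, a series $f$
with $d>1$ is irreducible if and only if $\cN_J(x,f)$ satisfies (\ref{cond}).
Both theorems come from counting the $k$-jets of the roots in two ways: by the
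derivative in Lemma~\ref{L2}, and by roots of unity in (\ref{orbit}).

\end{document}
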